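\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\norm}[1]{\lVert #1\rVert_{L^2(\P)}}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the exact $L^2$-asymptotics for occupation and
local times of symmetric stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Altmeyer and Le Gu\'evel determined how well occupation and local times of a
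symmetric $\alpha$-stable process can be recovered from discrete observations.
They found that the Riemann sum for the occupation time is efficient if and
only if $\alpha\le1$. We give a short proof of their results for all
$0<\alpha\le2$. It rests on an elementary identity for measures of total mass
zero and on the fact that a large jump occurs at a uniformly distributed time.
Two constants in their preprint are corrected.
\end{abstract}

\section{Introduction}

Suppose that a symmetric $\alpha$-stable L\'evy process $X$ is recorded at the
times $t_k=k\Delta_n$, $0\le k\le n$, where $\Delta_n=T/n$ and $T>0$ is fixed.
From these data one wants to recover the occupation time
\[
 \cO_T(A)=\int_0^T\I_A(X_t)\,dt
\]
of a set $A$ and, if $\alpha>1$, the local time $L_T(y)$, which is the density
of $\cO_T$ at $y$. The usual choices are the Riemann sums
\[
 \hat\cO_{T,n}(A)=\Delta_n\sum_{k=0}^{n-1}\I_A(X_{t_k}),\qquad
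 \hat L_{T,n}(y)=\frac{\hat\cO_{T,n}([y-h_n,y+h_n])}{2h_n},\quad h_n>0.
\]
Their benchmark in $L^2(\P)$ is the conditional expectation given
$\cG_n=\sigma(X_{t_1},\dots,X_{t_n})$.

Rates for such sums were obtained for diffusions in \cite{Jacod,NO}, and for
wider classes of processes in \cite{GK,Alt}. Ivanovs and Podolskij \cite{IP}
analysed the conditional expectations for Brownian motion. For stable
processes, Altmeyer and Le Gu\'evel \cite{AL} found the exact asymptotics of
both errors. This is their main result (Theorems 3 and 5 there; we always refer
to the arXiv version of August 2021). Amorino, Jaramillo and Podolskij
\cite{AJP} later proved central limit theorems for the conditional expectations
when $1<\alpha<2$. For the exact error of the Riemann sum, and for the range
$\alpha\le1$, we know of no proof other than the one in \cite{AL}.

We reprove this result, together with the other four statements of \cite{AL}
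on $L^2$-errors. Three arguments replace most of the original computations.
\begin{enumerate}
\item The error of a Riemann sum is an integral against a signed measure of
total mass zero. Its second moment therefore depends only on the probability
that $X$ has different signs at two times. This gives an exact formula in a few
lines, where \cite{AL} evaluate three large second moments which almost cancel.
\item For $\alpha\le1$ the optimal error needs only a lower bound, since the
Riemann sum provides the upper bound. We may thus reveal more than the
observations, and we reveal everything except the time of one large jump. That
time is uniform, and its variance is the factor $1/12$ in the limit. The
analysis of bridge densities and of the law of $X_r\wedge X_s$ in \cite{AL} is
no longer needed.
\item The uniform upper bounds follow from the monotonicity of
$t\mapsto\P(X_t\ge y)$, in place of bivariate Fourier estimates.
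\end{enumerate}
Several ingredients are not ours. The variable $D$ below, its symmetry, and an
equivalent form of the formula in Lemma~\ref{lem:exact} are due to \cite{AL}.
Lemma~\ref{lem:blocks} and the passage to the limit in it for $\alpha>1$ follow
\cite{AL}; see also \cite{IP,AJP}. The zero mass identity is the classical one
behind kernels of negative type \cite{Sch}, the single large jump is a standard
device for heavy tails, and the treatment of cross terms by the Markov property
is in the spirit of \cite{GK}. Only the classical facts listed in
Section~\ref{sec:stable} are used without proof.

Section~\ref{sec:riemann} states the results on Riemann sums and
Section~\ref{sec:optimal} those on conditional expectations. The two corrected
constants are explained in Remark~\ref{rem:constants}.
Section~\ref{sec:proofs} contains the proofs.

\section{Main results}

\subsection{$\alpha$-stable processes}\label{sec:stable}

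Let $0<\alpha\le2$ and $\beta=1/\alpha$. We take $X$ to be c\`adl\`ag, with
$X_0=0$ and $\E[e^{iuX_t}]=e^{-t|u|^\alpha}$. Then $(X_{bt})_{t\geq0}$ has the
law of $b^\beta X$ for $b>0$. The density $f_t$ of $X_t$ is continuous, and
with $f=f_1$,
\begin{equation}\label{eq:density}
 f_t(x)=t^{-\beta}f(t^{-\beta}x)=\frac1\pi\int_0^\infty e^{-tu^\alpha}\cos(ux)\,du,
 \qquad 0<f\le f(0)=\frac{\beta\,\Gamma(\beta)}{\pi}.
\end{equation}
We have $\E|X_1|<\infty$ for $\alpha>1$, $\E|X_1|^{-\alpha}<\infty$ for
$\alpha<1$, and $f(x)=1/(\pi(1+x^2))$ for $\alpha=1$. If $\alpha<2$, the
L\'evy measure $\nu$ and the density satisfy
\begin{equation}\label{eq:tail}
 \nu((x,\infty))=c\,x^{-\alpha},\qquad
 \lim_{x\to\infty}x^{1+\alpha}f(x)=\alpha c,\qquad
 c:=\frac{\Gamma(\alpha)\sin(\pi\alpha/2)}{\pi};
\end{equation}
see \cite[Section 14]{Sato} and \cite[Theorem 2.1]{BG}.

For $\alpha>1$ the local time has a jointly continuous version \cite{Boy}, and
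Kac's moment formula \cite{FP} gives $\E[L_t(x)]=\int_0^tf_s(x)\,ds$ and
\begin{equation}\label{eq:kac}
 \E[L_t(x)L_t(x')]=\iint_{0<r<s<t}\bigl(f_r(x)+f_r(x')\bigr)f_{s-r}(x-x')\,dr\,ds.
\end{equation}
For half-lines we abbreviate $\cO_T(y)=\cO_T([y,\infty))$, and likewise for
$\hat\cO_{T,n}$.

\subsection{Results for the Riemann estimators}\label{sec:riemann}

The first theorem contains Theorems 2 and 4 of \cite{AL}, without their extra
factor $1\vee T^{-\epsilon}$.

\begin{theorem}\label{thm:upper}
Let $1<\alpha\le2$. There is a constant $C$, depending only on $\alpha$, such
that for all $-\infty\le a\le b\le\infty$ and $y\in\R$,
\begin{align*}
 \norm{\hat\cO_{T,n}([a,b])-\cO_T([a,b])}^2&\le C\,T^{1-\beta}\Delta_n^{1+\beta},\\
 \norm{\hat L_{T,n}(y)-L_T(y)}^2&\le C\,T^{1-\beta}
 \bigl(h_n^{\alpha-1}+\Delta_n^{1+\beta}h_n^{-2}\bigr).
\end{align*}
For $h_n=\Delta_n^\beta$ the second bound is $2C\,T^{1-\beta}\Delta_n^{1-\beta}$.
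\end{theorem}

The next theorem is the first half of the main result,
\cite[Theorem 3]{AL}. Let $\{x\}$ be the fractional part of $x$, and put
\[
 \psi(x)=\{x\}(1-\{x\}),\qquad
 I_\alpha=\int_0^\infty\psi(x)\,x^{\beta-2}\,dx\quad(\alpha>1).
\]
The integral is finite because $\psi(x)\le x\wedge1$.

\begin{theorem}\label{thm:riemann}
As $n\to\infty$,
\[
 \norm{\hat\cO_{T,n}(0)-\cO_T(0)}^2\sim
 \begin{cases}
 \dfrac{\Gamma(1/\alpha)}{2\pi\alpha^2}\,\E|X_1|\,I_\alpha\,
 T^{1-1/\alpha}\Delta_n^{1+1/\alpha},&1<\alpha\le2,\\[2ex]
 \dfrac{1}{12\pi^2}\,\Delta_n^2(\log n)^2,&\alpha=1,\\[2ex]
 \dfrac{\Gamma(\alpha)\sin(\pi\alpha/2)}{12\pi}\,\E[|X_1|^{-\alpha}]\,
 \Delta_n^2\log n,&0<\alpha<1.
 \end{cases}
\]
\end{theorem}

\subsection{Optimal estimation results}\label{sec:optimal}

The second half of the main result is \cite[Theorem 5]{AL}. We state it
together with its analogue for local times, \cite[Theorem 7]{AL}.

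\begin{theorem}\label{thm:optimal}
\textup{(i)} If $1<\alpha\le2$ and $y\in\R$, then
\begin{align*}
 \lim_{n\to\infty}\Delta_n^{-1-\beta}\norm{\E[\cO_T(y)|\cG_n]-\cO_T(y)}^2
 &=2\,\E[L_T(y)]\int_0^\infty\E[\Var(\cO_1(x)|X_1)]\,dx,\\
 \lim_{n\to\infty}\Delta_n^{\beta-1}\norm{\E[L_T(y)|\cG_n]-L_T(y)}^2
 &=\E[L_T(y)]\int_\R\E[\Var(L_1(x)|X_1)]\,dx.
\end{align*}
Both limits are finite and strictly positive.

\textup{(ii)} If $0<\alpha\le1$, then
$\norm{\E[\cO_T(0)|\cG_n]-\cO_T(0)}^2$ has the same asymptotics, constants
included, as the error in Theorem~\ref{thm:riemann}.
\end{theorem}

Thus $\hat\cO_{T,n}(0)$ is asymptotically efficient for $\alpha\le1$. For
$\alpha>1$, Theorem~\ref{thm:upper} shows that $\hat\cO_{T,n}(y)$ and, with
$h_n=\Delta_n^\beta$, also $\hat L_{T,n}(y)$ attain the optimal rates.
Efficiency fails in this range, as stated in \cite[Proposition 6]{AL}.

\begin{proposition}\label{prop:ineff}
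If $1<\alpha\le2$, then
\[
 C_\alpha:=\lim_{n\to\infty}
 \frac{\norm{\hat\cO_{T,n}(0)-\cO_T(0)}^2}{\norm{\E[\cO_T(0)|\cG_n]-\cO_T(0)}^2}>1.
\]
\end{proposition}

\begin{remark}\label{rem:constants}
Two constants differ from those printed in the arXiv version of \cite{AL}. We
have not compared them with the journal version.
\begin{enumerate}
\item For $\alpha>1$, the constant in \cite[Theorem 3]{AL} is four times ours.
The exact formula for the error in \cite{AL} agrees with
Lemma~\ref{lem:exact}, but its prefactor $1/4$ is lost in the limit. The case
$\alpha=2$ is easy to check: $D$ then has the arcsine law, and
Lemma~\ref{lem:exact} gives $R_n\sim I_2\sqrt n/(4\pi)$, not $I_2\sqrt n/\pi$.
After this correction, the estimates behind \cite[Proposition 6]{AL} yield only
a quarter of the lower bound $\tilde C_\alpha$ given there. We therefore prove
$C_\alpha>1$ differently, and make no claim about $\tilde C_\alpha$.
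\item The limit in \cite[Theorem 7]{AL} carries a factor $C(\alpha)^{-2}$ from
Tanaka's formula. This factor cancels when one returns from the martingale to
the local time. Our constant agrees with the asymptotic variance in \cite{AJP}.
\end{enumerate}
\end{remark}

\section{Proofs}\label{sec:proofs}

Let $Z,Z'$ be independent copies of $X_1$. Since
$(\Delta_n^{-\beta}X_{\Delta_nt})_{t\ge0}$ has the law of $X$, it suffices to
consider observations at the integers $0,\dots,n$. This rescaling turns a level
$y$ into $\Delta_n^{-\beta}y$. To return to the original scale, squared errors
are multiplied by $\Delta_n^2$ for occupation times and by
$\Delta_n^{2-2\beta}$ for local times.

We use the following identity twice. If $\mu$ is a finite signed measure on the
line with total mass zero and $g$ is bounded and measurable, then
\begin{equation}\label{eq:zero}
 \Bigl(\int g\,d\mu\Bigr)^2=-\iint_{s<t}\bigl(g(t)-g(s)\bigr)^2\,\mu(ds)\,\mu(dt).
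\end{equation}
Indeed, the right side is half the integral over all $(s,t)$, in which the
terms $g(s)^2$ and $g(t)^2$ integrate to zero.

\subsection{Proofs of results for the Riemann estimators}

\subsubsection{Proof of Theorem \ref{thm:riemann}}

The squared error equals $\Delta_n^2R_n$, where
\[
 R_n=\E\Bigl[\Bigl(\sum_{k=0}^{n-1}\I_{\{X_k\ge0\}}
 -\int_0^n\I_{\{X_t\ge0\}}\,dt\Bigr)^2\Bigr].
\]

\begin{lemma}\label{lem:exact}
With $D=|Z|^\alpha/(|Z|^\alpha+|Z'|^\alpha)$, we have
$R_n=\frac14+\frac14\E[\psi(nD)/D]$.
\end{lemma}

\begin{proof}
Let $g(t)=\I_{\{X_t\ge0\}}$ and $0\le s<t$. Up to a null set, $g(s)\ne g(t)$
means that $X_t-X_s$ points towards the other half-line and exceeds $X_s$ in
modulus. By symmetry and scaling,
\[
 \P(g(s)\ne g(t))=\tfrac12\P\bigl((t-s)|Z|^\alpha>s|Z'|^\alpha\bigr)
 =\tfrac12\P(s<Dt).
\]
Apply \eqref{eq:zero} to $\mu=\sum_{k=0}^{n-1}\delta_k-\mathrm{Leb}_{[0,n]}$.
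As $\mu([0,x))=\lceil x\rceil-x$ for $0\le x\le n$, we get
\[
 R_n=-\frac12\int m(t)\,\mu(dt),\qquad m(t)=\E\bigl[\lceil Dt\rceil-Dt\bigr].
\]
Clearly $m(0)=0$. For integers $k\ge1$ we have $m(k)=\frac12$, because $D$ and
$1-D$ have the same law and $\lceil Dk\rceil+\lceil(1-D)k\rceil=k+1$ almost
surely. Hence $R_n=\frac14+\frac12\int_0^n(m(t)-\frac12)\,dt$. It remains to
note that $\psi(x)/2$ is the primitive of $\lceil x\rceil-x-\frac12$ which
vanishes at $0$.
\end{proof}

Only small values of $D$ matter in the limit. The ratio $|Z'/Z|$ has density
$q(r)=2\E[|Z|f(rZ)]$. It has the same law as its reciprocal, so
$rq(r)=r^{-1}q(1/r)$. The density of $D$ is therefore
\[
 p(x)=\frac{\beta\,rq(r)}{x(1-x)},\qquad r=\Bigl(\frac{x}{1-x}\Bigr)^\beta,\quad 0<x<1.
\]
Let $r\downarrow0$. For $\alpha>1$ we have $q(r)\to2f(0)\E|Z|$. For $\alpha=1$,
partial fractions give $q(r)=4\pi^{-2}\log(1/r)/(1-r^2)$. For $\alpha<1$,
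\eqref{eq:tail} and dominated convergence give
\[
 rq(r)=2r^\alpha\,\E\bigl[|Z|^{-\alpha}\,|Z/r|^{1+\alpha}f(Z/r)\bigr]
 \sim2\alpha c\,\E[|Z|^{-\alpha}]\,r^\alpha .
\]
So $p(x)\sim p_0(x)$ as $x\downarrow0$, where in these three cases
\[
 p_0(x)=2\beta f(0)\,\E|Z|\,x^{\beta-1},\qquad
 p_0(x)=\frac4{\pi^2}\log\frac1x,\qquad
 p_0(x)=2c\,\E[|Z|^{-\alpha}].
\]

Since $\psi$ is periodic with mean $\frac16$, integration by parts shows that
$\Psi(u):=\int_0^u\psi(x)\,\frac{dx}x=\frac16\log u+O(1)$ for $u\ge1$. Also
$\Psi(u)\le u$. Consequently
\begin{align*}
 \int_0^1\psi(nx)\,x^{\beta-1}\,\frac{dx}x
 &=n^{1-\beta}\int_0^n\psi(x)x^{\beta-2}\,dx\sim I_\alpha n^{1-\beta}\qquad(\alpha>1),\\
 \int_0^1\psi(nx)\log\frac1x\,\frac{dx}x
 &=\int_0^n\Psi(u)\,\frac{du}u\sim\frac{(\log n)^2}{12},\\
 \int_0^1\psi(nx)\,\frac{dx}x&=\Psi(n)\sim\frac{\log n}6 .
\end{align*}
In each case $S_n:=\int_0^1\psi(nx)p_0(x)\,\frac{dx}x$ tends to infinity. For
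fixed $\delta>0$, the range $x\ge\delta$ contributes $O(1)$ both to $S_n$ and
to $\E[\psi(nD)/D]=\int_0^1\psi(nx)p(x)\,\frac{dx}x$. On $(0,\delta)$ the
integrands are non-negative, and their ratio is uniformly close to $1$ if
$\delta$ is small. Thus $R_n\sim S_n/4$, that is,
\begin{equation}\label{eq:Rn}
 R_n\sim
 \begin{cases}
 \frac12\beta f(0)\,\E|Z|\,I_\alpha\,n^{1-\beta},&\alpha>1,\\[.5ex]
 \frac1{12\pi^2}(\log n)^2,&\alpha=1,\\[.5ex]
 \frac c{12}\,\E[|Z|^{-\alpha}]\log n,&\alpha<1.
 \end{cases}
\end{equation}
Multiplying by $\Delta_n^2$ and inserting the values of $f(0)$ and $c$ proves
the theorem. \qed

\subsubsection{Proof of Theorem \ref{thm:upper}}

The function $\I_{[a,b]}$ is a difference of two functions, each of which is
constant or is the indicator $g$ of some $[y,\infty)$ or $(y,\infty)$.
Constants produce no error. Put $\xi_k=\int_k^{k+1}(g(X_t)-g(X_k))\,dt$. For
the first bound it suffices to show that
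$\E[(\sum_{k<n}\xi_k)^2]\le Cn^{1-\beta}$ uniformly in $y$.

For each $x$, the function $u_x(t)=\E[g(x+t^\beta Z)]$ is monotone in $t\ge0$
with values in $[0,1]$. By the Markov property and telescoping,
\[
 \Bigl|\E\Bigl[\sum_{j=k+1}^{n-1}\xi_j\Bigm|(X_t)_{t\le k+1}\Bigr]\Bigr|
 =\Bigl|\int_0^{n-k-1}\bigl(u_{X_{k+1}}(t)-u_{X_{k+1}}(\lfloor t\rfloor)\bigr)\,dt\Bigr|\le1.
\]
As $|\xi_k|\le1$, expanding the square gives
$\E[(\sum_{k<n}\xi_k)^2]\le3\sum_{k<n}\E|\xi_k|$. Given the increment
$X_t-X_k$, the event $g(X_t)\ne g(X_k)$ confines $X_k$ to an interval of length
$|X_t-X_k|$. So $\E|\xi_k|\le f(0)k^{-\beta}\,\E|Z|$ for $k\ge1$, and summing
proves the first bound.

For the second, write
\[
 \hat L_{T,n}(y)-L_T(y)=\frac{(\hat\cO_{T,n}-\cO_T)([y-h_n,y+h_n])}{2h_n}
 +\frac1{2h_n}\int_{-h_n}^{h_n}\bigl(L_T(y+x)-L_T(y)\bigr)\,dx.
\]
The first term has just been bounded. For the other one, use Jensen's
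inequality and the following consequence of \eqref{eq:kac} and
\eqref{eq:density}:
\begin{align*}
 \norm{L_T(y+x)-L_T(y)}^2
 &=2\iint_{0<r<s<T}\bigl(f_r(y)+f_r(y+x)\bigr)\bigl(f_{s-r}(0)-f_{s-r}(x)\bigr)\,dr\,ds\\
 &\le\frac{4f(0)T^{1-\beta}}{\pi(1-\beta)}\int_0^\infty\frac{1-\cos(ux)}{u^\alpha}\,du
 \le C\,T^{1-\beta}|x|^{\alpha-1}.\tag*{\qed}
\end{align*}

\subsection{Proofs of optimal estimation results}

Let $H$ stand for $\cO$ or, if $\alpha>1$, for $L$. Define
\[
 M_n(y)=\E[\Var(H_n(y)|X_1,\dots,X_n)],\qquad v(x)=\E[\Var(H_1(x)|X_1)].
\]
Then $M_n(y)$ is the optimal squared error after rescaling. The function $v$ is
even: replacing $X$ by $-X$ turns $L_1(-x)$ into $L_1(x)$ and, almost surely,
$\cO_1(-x)$ into $1-\cO_1(x)$.

\begin{lemma}\label{lem:blocks}
We have $M_n(y)=\sum_{k=0}^{n-1}\E[v(y-X_k)]$.
\end{lemma}

\begin{proof}
The pieces $(X_{k+t}-X_k)_{0\le t\le1}$ are independent copies of
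$(X_t)_{0\le t\le1}$, and the $k$th piece contributes its own value of
$H_1(y-X_k)$ to $H_n(y)$. Conditioning on $X_1,\dots,X_n$ means conditioning
each piece on its endpoint. This fixes the levels $y-X_k$ and keeps the pieces
independent, so the conditional variances add up. Take expectations, and use
that the $k$th piece is independent of $X_k$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:optimal}(i)}

We first check that $v$ is bounded and integrable. For $H=L$ this follows from
$v(x)\le\E[L_1(x)^2]$ and \eqref{eq:kac}. For $H=\cO$ we have $v\le1$, and we
compare with the trapezoidal rule, which is a function of $X_1$. Let
$\tau=\mathrm{Leb}_{[0,1]}-\frac12(\delta_0+\delta_1)$. Then
$v(x)\le\E[(\int\I_{\{X_t\ge x\}}\tau(dt))^2]$. Apply \eqref{eq:zero} and use
$\int_\R(\I_{\{a\ge x\}}-\I_{\{b\ge x\}})^2dx=|a-b|$ to get
\begin{equation}\label{eq:trapez}
 \int_\R v(x)\,dx\le-\E|Z|\iint_{s<t}(t-s)^\beta\,\tau(ds)\,\tau(dt)
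 =\E|Z|\Bigl(\frac1{2+\beta}-\frac14\Bigr).
\end{equation}

Put $z=T^{-\beta}y$. After rescaling, either normalised error in the theorem
equals $T^{1-\beta}n^{\beta-1}M_n(n^\beta z)$. By Lemma~\ref{lem:blocks} and
\eqref{eq:density},
\[
 n^{\beta-1}M_n(n^\beta z)=n^{\beta-1}v(n^\beta z)
 +\int_\R v(x)\int_0^{1-1/n}f_{\lceil nt\rceil/n}(z-n^{-\beta}x)\,dt\,dx.
\]
The first term tends to zero. The inner integrand tends to $f_t(z)$ and is at
most $f(0)t^{-\beta}$. By dominated convergence the limit is
$\E[L_1(z)]\int_\R v$. Since $T^{1-\beta}\E[L_1(z)]=\E[L_T(y)]$ and $v$ is
even, both formulas follow.

The limits are positive as soon as $\int_\R v>0$, because $f>0$. Suppose that
$\int_\R v=0$. By Fubini's theorem,
\[
 \int_0^1X_t\,dt=\int_\R\bigl(\cO_1(x)-\I_{\{x\le0\}}\bigr)\,dx=\int_\R xL_1(x)\,dx
\]
is then almost surely a function of $X_1$. This is impossible, as the pair
$(X_1,\int_0^1X_t\,dt)$ has the integrable characteristic function
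$(a,b)\mapsto\exp(-\int_0^1|a+bt|^\alpha dt)$, and hence a density. \qed

\subsubsection{Proof of Theorem \ref{thm:optimal}(ii)}

Here $H=\cO$. The conditional expectation is optimal, so $M_n(0)\le R_n$. It
remains to prove a matching lower bound. The key step is
\begin{equation}\label{eq:jump}
 \liminf_{x\to\infty}x^\alpha v(x)\ge\frac c{12}.
\end{equation}

Fix $0<\epsilon<1$ and $x>0$. Write $X=Y+J$, where $J$ collects the upward
jumps larger than $(1+\epsilon)x$. Then $J$ is a compound Poisson process of
rate $\lambda=c(1+\epsilon)^{-\alpha}x^{-\alpha}$, independent of $Y$. Let $N$
be its number of jumps in $[0,1]$, and set
\[
 \mathcal K=\sigma(Y,N,J_1),\qquad
 A=\Bigl\{N=1,\ \sup_{t\le1}|Y_t|<\epsilon x\Bigr\}\in\mathcal K .
\]
On $A$, the process $X$ is below $x$ before the jump time $U$ of $J$, and above
$x$ on $[U,1]$. So $\cO_1(x)=1-U$ on $A$, and there $U$ is uniform on $[0,1]$
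given $\mathcal K$. Now $X_1=Y_1+J_1$ is $\mathcal K$-measurable, and
conditioning on more can only reduce the expected conditional variance. Hence
\[
 v(x)\ge\E[\Var(\cO_1(x)|\mathcal K)]\ge\frac{\P(A)}{12}
 =\frac{\lambda e^{-\lambda}}{12}\,\P\Bigl(\sup_{t\le1}|Y_t|<\epsilon x\Bigr).
\]
If $\sup_{t\le1}|X_t|<\epsilon x$, then no jump of $X$ in $[0,1]$ exceeds
$2\epsilon x<(1+\epsilon)x$, and $Y=X$ on $[0,1]$. The last probability
therefore tends to $1$ as $x\to\infty$. Letting $\epsilon\downarrow0$
afterwards proves \eqref{eq:jump}.

Given $0<c'<c$, choose $K>0$ such that $v(x)\ge c'|x|^{-\alpha}/12$ for
$|x|\ge K$. Since $X_k$ has the law of $k^\beta Z$, Lemma~\ref{lem:blocks}
gives
\[
 M_n(0)\ge\frac{c'}{12}\sum_{k=1}^{n-1}\frac{a_k}k,\qquad
 a_k=\E\bigl[|Z|^{-\alpha}\,\I_{\{|Z|\ge Kk^{-\beta}\}}\bigr].
\]
If $\alpha<1$, then $a_k\to\E[|Z|^{-\alpha}]$, and the sum is asymptotic to
$\E[|Z|^{-\alpha}]\log n$. If $\alpha=1$, then $c=1/\pi$ and
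$a_k=\pi^{-1}\log(1+k^2/K^2)$, and the sum is asymptotic to
$\pi^{-1}(\log n)^2$. In both cases \eqref{eq:Rn} shows that
$\liminf_nM_n(0)/R_n\ge c'/c$. Let $c'\uparrow c$. \qed

\subsubsection{Proof of Proposition \ref{prop:ineff}}

By \eqref{eq:Rn}, Theorem~\ref{thm:optimal}(i) and $\E[L_1(0)]=f(0)/(1-\beta)$,
the limit exists and equals $\frac12\beta(1-\beta)I_\alpha\E|Z|/\int_\R v$. In
view of \eqref{eq:trapez}, it suffices to show that
\begin{equation}\label{eq:goal}
 \tfrac12\beta(1-\beta)I_\alpha>\frac1{2+\beta}-\frac14 .
\end{equation}
On $[k,k+1]$ the function $6\psi$ is a probability density with mean
$k+\frac12$. Integrate exactly over $[0,1]$, and apply Jensen's inequality on
the remaining intervals:
\[
 I_\alpha\ge\frac1{\beta(1+\beta)}+\frac16\sum_{k\ge1}\Bigl(k+\frac12\Bigr)^{\beta-2}
 \ge\frac1{\beta(1+\beta)}+\frac16\Bigl(\frac1{1-\beta}-\frac12\Bigr),
\]
where the sum was bounded below by $\int_{3/2}^\infty x^{\beta-2}dx$. The left
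side of \eqref{eq:goal} thus exceeds the right side by at least
\[
 (1-\beta)\Bigl(\frac{4+\beta}{6(1+\beta)(2+\beta)}-\frac{2+\beta}{24}\Bigr).
\]
The second factor decreases in $\beta$ and equals
$\frac5{36}-\frac18=\frac1{72}$ at $\beta=1$. Since $\beta<1$, this proves
\eqref{eq:goal}. \qed

\end{document}
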